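\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\nl}{\mf{l}}
\newcommand{\m}{\mf{m}}
\newcommand{\z}{\mf{z}}
\newcommand{\so}{\mf{so}}
\newcommand{\gl}{\mf{gl}}
\newcommand{\sll}{\mf{sl}}
\newcommand{\p}{\mf{p}}
\newcommand{\q}{\mf{q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Lie algebras containing inner derivations]{On Lie algebras containing inner derivations: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Bre\v sar--\v Spenko classification of the Lie algebras lying between the inner derivations of $M_n(F)$ and $\gl(n^2)$, for $n\ge 5$ and $F$ algebraically closed of characteristic $0$. The decomposition of $\gl(n^2)$ into simple $\sll(n)$-modules, on which the original proof is built, is replaced by a computation in a single weight space of dimension four.
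\end{abstract}

\thanks{2020 {\em Math. Subj. Class.} 15A86, 17B05, 17B10, 17B40.}

\maketitle

\section{Introduction}

In \cite[Proposition 2.1 and Theorem 2.2]{BS} Bre\v sar and \v Spenko determined all Lie algebras of operators on $M_n(F)$ that contain the Lie algebra $\g$ of inner derivations. Here $n\ge5$ and $F$ is algebraically closed of characteristic $0$. Their proof continues the work of Platonov and \DJ okovi\'c \cite{PD} on the corresponding problem for algebraic groups. It starts from a table of twelve simple $\g$-submodules of $\sll(n^2)$ and from thirteen facts extracted from the proof of \cite[Theorem A]{PD}. It then decides case by case which sums of these modules are Lie algebras, and finally passes from $\sll(n^2)$ to $\gl(n^2)$. Problems of this kind can also be approached through Dynkin's classification of inclusions among irreducible linear groups \cite{Dy}; see \cite{Gu, GG} for related results on overgroups.

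The purpose of this note is to prove the full theorem directly, using only the first facts of highest weight theory. We distinguish just two cases. If a Lie algebra $\h\supseteq\g$ has a weight that is neither $0$ nor a root, then it has the weight $\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4$, and three commutators show that it contains $\so(n^2-1)$. If it has no such weight, then, apart from $\g$ and operators commuting with $\g$, it is described by a subspace of $F^3$ on which a nondegenerate quadratic form vanishes, and such a subspace is at most a line. In both cases the list can then be read off. We never need to know the remaining simple $\g$-submodules of $\gl(n^2)$, and we use no result of \cite{BS, Dy, PD}.

Some ideas are borrowed, although their proofs are included. Regarding $\h$ as a module over $\g$, and then over $\so(n^2-1)$, is the method of \cite{PD}, which we quote according to the summary in \cite[Subsection 2.2]{BS}. The commutator formula \eqref{ww} is the homogeneous form of a formula in \cite{BS}. The three lemmas in Subsection \ref{prel} are classical. The simplification lies in the proof of Proposition \ref{key}, and in the use of one quadratic form to settle all the algebras to which that proposition does not apply. The density theorem for associative algebras in \cite[Section 3]{BS} is independent of the classification and will not be discussed.

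\section{Lie algebras containing derivations}

\subsection{Notation}
Our standing assumptions are those of \cite{BS}:
\begin{itemize}
\item $F$ is an algebraically closed field of characteristic $0$,
\item $n\ge5$.
\end{itemize}
Let $M_n=M_n(F)$, with identity matrix $1$ and matrix units $e_{ij}$, and let $M_n^0$ be the space of matrices of trace $0$. The form $\la x,y\ra=\tr(xy)$ is symmetric and nondegenerate, and the sum $M_n=M_n^0\oplus F1$ is orthogonal. The matrix unit $e_{ij}$ is orthogonal to all matrix units except $e_{ji}$, and $\la e_{ij},e_{ji}\ra=1$.

We write $\gl(n^2)$ for the Lie algebra of all operators on $M_n$, $I$ for the identity operator, and $X^*$ for the adjoint of $X$. The operators of trace $0$ form $\sll(n^2)$, and those with $X^*=-X$ form $\so(n^2)$. Requiring in addition that $X1=0$ and $XM_n\subseteq M_n^0$, we obtain $\sll(n^2-1)$ and $\so(n^2-1)$, respectively. The latter contains
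$$\g=\{\ad a\,|\,a\in M_n\}\cong\sll(n),\qquad (\ad a)x=[a,x].$$

For $a,b\in M_n$ we define the operators
$$a\otimes b:x\mapsto\la b,x\ra a,\qquad a\wedge b=a\otimes b-b\otimes a.$$
This identifies $\gl(n^2)$ with $M_n\otimes M_n$. (The symbol $a\otimes b$ has a different meaning in \cite{BS}.) The operator $a\otimes b$ has trace $\la a,b\ra$ and adjoint $b\otimes a$, so $\so(n^2-1)$ is spanned by the $a\wedge b$ with $a,b\in M_n^0$. Our computations rest on the rules
\begin{equation}\label{rules}
(a\otimes b)(c\otimes d)=\la b,c\ra\,a\otimes d,\qquad [X,a\otimes b]=Xa\otimes b-a\otimes X^*b.
\end{equation}
In particular, the above identification is one of $\g$-modules, and
\begin{equation}\label{wedge}
[X,a\wedge b]=Xa\wedge b+a\wedge Xb\quad\mbox{for $X\in\so(n^2)$.}
\end{equation}

Next we set
$$\p=M_n^0\otimes1,\qquad\q=1\otimes M_n^0,\qquad T_0=FI+F(1\otimes1).$$
Thus $\p$ and $\q$ are abelian Lie algebras, and $T_0$ consists of the operators that are scalar on each of $M_n^0$ and $F1$. By Schur's lemma, $T_0$ is the centralizer of $\g$. Let $T$ be the group of invertible elements of $T_0$. Denoting by $\Sigma$ the space of self-adjoint elements of $\sll(n^2-1)$, we have the block decomposition
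\begin{equation}\label{blocks}
\gl(n^2)=\so(n^2-1)\oplus\Sigma\oplus\p\oplus\q\oplus T_0.
\end{equation}

Finally, let $j_a$ be the operator $x\mapsto ax+xa$. Each $v=(\alpha,\lambda,\mu)\in F^3$ gives a homomorphism of $\g$-modules
$$w_v:M_n^0\to\gl(n^2),\qquad w_v(a)=\alpha j_a+\lambda\,a\otimes1+\mu\,1\otimes a,$$
whose image we denote by $W_v$. For $\lambda\ne-\frac2n$, the module $W(\lambda)$ of \cite{BS} is $W_v$ with $v=(1,\lambda,-\frac{2\lambda}{n\lambda+2})$.

\subsection{Preliminaries}\label{prel}
Weights are taken with respect to the diagonal matrices $d$, acting through $\ad d$, and $\epsilon_i(d)$ is the $i$th diagonal entry of $d$. The tensors $e_{ij}\otimes e_{kl}$ form a basis of $\gl(n^2)$, and their weights are $\epsilon_i+\epsilon_k-\epsilon_j-\epsilon_l$. We call such a weight {\em large} if $\{i,k\}\cap\{j,l\}=\emptyset$. Every other weight of $\gl(n^2)$ is $0$ or a root.

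Besides Schur's lemma, we use the following textbook facts on finite dimensional $\g$-modules \cite[Sections 6, 20, 21]{H}.
\begin{enumerate}
\item[(a)] Every module is a sum of simple modules. A simple module is determined by its highest weight, which is dominant, and it is generated from a lowest weight vector by the action of the $e_{ij}$ with $i<j$.
\item[(b)] If $\nu=\sum\nu_i\epsilon_i$ is a weight of a module and $\nu_i>\nu_j$, then so is $\nu-\epsilon_i+\epsilon_j$.
\end{enumerate}
We will also permute indices freely: {\em every $\g$-submodule of $\gl(n^2)$ is invariant under the permutations of $1,\dots,n$}, applied simultaneously to all indices of the tensors $e_{ij}\otimes e_{kl}$. Indeed, exponentiating the nilpotent action of $\gamma e_{ij}$, where $\gamma\in F$ and $i\ne j$, gives invariance under $a\otimes b\mapsto sas^{-1}\otimes sbs^{-1}$ for $s=1+\gamma e_{ij}$. These matrices generate $SL(n)$, which contains a scalar multiple of each permutation matrix.

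The first lemma is a case of the well-known fact that a highest weight vector tensored with a lowest weight vector is cyclic. Using this to bound multiplicities, as in the second lemma, is also a classical device (cf. \cite{Ko,PRV}).

\begin{lemma}\label{cyclic}
The $\g$-module $M_n^0\otimes M_n^0$ is generated by $e_{1n}\otimes e_{n1}$. Consequently, the $\g$-module $\so(n^2-1)$ is generated by $e_{1n}\wedge e_{n1}$.
\end{lemma}

\begin{proof}
Let $U$ be the submodule generated by $e_{1n}\otimes e_{n1}$. For $i<j$ we have $[e_{ij},e_{1n}]=0$, so $\{b\in M_n^0\,|\,e_{1n}\otimes b\in U\}$ is invariant under $\ad e_{ij}$. This space contains the lowest weight vector $e_{n1}$, and hence equals $M_n^0$. Thus $\{a\in M_n^0\,|\,a\otimes M_n^0\subseteq U\}$ is nonzero. Being a submodule, it also equals $M_n^0$. For the second assertion apply the homomorphism $a\otimes b\mapsto a\wedge b$.
\end{proof}

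\begin{lemma}\label{hom}
Every homomorphism of $\g$-modules $M_n^0\to\gl(n^2)$ is of the form $\kappa\ad+\,w_v$ with $\kappa\in F$ and $v\in F^3$.
\end{lemma}

\begin{proof}
A homomorphism $M_n^0\otimes M_n^0\to M_n^0$ is determined by the image $c$ of $e_{1n}\otimes e_{n1}$. This tensor is annihilated by the diagonal matrices and by all $e_{ij}$ with $1<i,j<n$. Hence $c$ commutes with them, so it is diagonal with $c_{22}=\dots=c_{n-1,n-1}$. As $\tr(c)=0$, these homomorphisms form a space of dimension at most $2$. Equivalently, $M_n^0$ occurs at most twice in ${\rm End}_F(M_n^0)$, and so at most four times in
$$\gl(n^2)\cong{\rm End}_F(M_n^0)\oplus M_n^0\oplus M_n^0\oplus F.$$
It remains to see that $\kappa\ad+\,w_v=0$ implies $\kappa=0$ and $v=0$. The operator $\kappa\ad e_{12}+w_v(e_{12})$ sends $e_{23}$ to $(\alpha+\kappa)e_{13}$ and $e_{31}$ to $(\alpha-\kappa)e_{32}$. Thus $\alpha=\kappa=0$, and then $\lambda=\mu=0$ since $\p\cap\q=0$.
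\end{proof}

The third lemma expresses the irreducibility of the space of harmonic quadratic forms.

\begin{lemma}\label{sym}
$\Sigma$ is a simple $\so(n^2-1)$-module.
\end{lemma}

\begin{proof}
Suppose that $U$ is a proper submodule and $0\ne Z\in U$. Choose $0\ne Z'\in\Sigma$ such that all operators in $UZ'$ have trace $0$. Given $u\in M_n^0$ with $\la u,u\ra=0$, take $y\in M_n^0$ with $\la u,y\ra=0$ and $\la y,y\ra=1$. Then $A=u\wedge y$ satisfies $A^2=-u\otimes u$ and $A^3=0$, so $U$ contains
$$(\ad A)^4Z=6A^2ZA^2=6\la u,Zu\ra\,u\otimes u.$$
Hence $\la u,Zu\ra\la u,Z'u\ra=0$ whenever $\la u,u\ra=0$. The polynomial $\la u,u\ra$ on $M_n^0$ is irreducible, so it divides one of the two factors. Then $Z$ or $Z'$ is scalar on $M_n^0$ and, having trace $0$, is zero, a contradiction.
\end{proof}

We end with a commutator formula. The operator $j_a$ is self-adjoint, $j_a1=2a$, $j_ab=j_ba$, and $[j_a,j_b]=\ad[a,b]$. For $a,b\in M_n^0$, the rules \eqref{rules} give
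$$[j_a,b\otimes1]=j_ab\otimes1-2\,b\otimes a,\qquad[j_a,1\otimes b]=2\,a\otimes b-1\otimes j_ab,$$
\begin{equation}\label{pq}
[a\otimes1,1\otimes b]=n\,a\otimes b-\la a,b\ra\,1\otimes1.
\end{equation}
Subtracting from each of these the same expression with $a$ and $b$ interchanged, we get $2\,a\wedge b$, $2\,a\wedge b$, and $n\,a\wedge b$. Therefore
\begin{equation}\label{ww}
[w_v(a),w_v(b)]=\alpha^2\ad[a,b]+Q(v)\,a\wedge b,
\end{equation}
where
$$Q(v)=2\alpha\lambda+2\alpha\mu+n\lambda\mu=\tfrac1n\bigl((2\alpha+n\lambda)(2\alpha+n\mu)-4\alpha^2\bigr).$$
The last expression shows that the quadratic form $Q$ is nondegenerate.

\subsection{Main result}
The following proposition is the main step. It takes the place of facts (6) and (10) in \cite[Subsection 2.2]{BS}, which come from \cite{PD} and concern four different simple modules. These modules have a weight in common, and working in that weight space lets us treat them at once, without identifying any of them.

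\begin{proposition}\label{key}
Let $\h$ be a Lie subalgebra of $\gl(n^2)$ containing $\g$. If $\h$ has a large weight, then $\so(n^2-1)\subseteq\h$.
\end{proposition}

\begin{proof}
Let $\epsilon_i+\epsilon_k-\epsilon_j-\epsilon_l$ be a large weight of $\h$. If $i=k$, then (b) allows us to replace $k$ by an index not yet used, and similarly for $l$ if $j=l$. After permuting indices, we find that $\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4$ is a weight of $\h$.

The commuting transpositions $(1\,2)$ and $(3\,4)$ preserve the corresponding weight space of $\h$, so they have a common eigenvector $X$ in it, with eigenvalues $\sigma,\tau\in\{1,-1\}$. There are four basis tensors of this weight, and the group generated by the two transpositions permutes them transitively. After scaling, therefore,
$$X=e_{13}\otimes e_{24}+\sigma\,e_{23}\otimes e_{14}+\tau\,e_{14}\otimes e_{23}+\sigma\tau\,e_{24}\otimes e_{13}.$$
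Applying the permutation $(1\,3)(4\,5)$, we see that $\h$ also contains
$$Y=e_{31}\otimes e_{25}+\sigma\,e_{21}\otimes e_{35}+\tau\,e_{35}\otimes e_{21}+\sigma\tau\,e_{25}\otimes e_{31}.$$
The matrix units in $X$ are orthogonal to those in $Y$, with the single exception $\la e_{13},e_{31}\ra=1$. Hence, by \eqref{rules},
$$[X,Y]=\sigma\tau\,e_{24}\wedge e_{25}.$$
Thus $e_{ij}\wedge e_{ik}\in\h$ for all distinct $i,j,k$. By \eqref{wedge}, $\h$ then contains
$$[e_{12}\wedge e_{13},\,e_{21}\wedge e_{24}]=-e_{13}\wedge e_{24}.$$
Thus $e_{ij}\wedge e_{kl}\in\h$ for all distinct $i,j,k,l$, and so $\h$ contains
$$[e_{12}\wedge e_{34},\,e_{21}\wedge e_{43}]=-e_{12}\wedge e_{21}-e_{34}\wedge e_{43}.$$
The transposition $(3\,4)$ fixes the first term on the right and changes the sign of the second. It follows that $e_{12}\wedge e_{21}\in\h$, hence $e_{1n}\wedge e_{n1}\in\h$, and Lemma \ref{cyclic} completes the proof.
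\end{proof}

We can now prove the classification, working in $\gl(n^2)$ from the start.

\begin{theorem}[Bre\v sar--\v Spenko]\label{main}
The Lie subalgebras of $\gl(n^2)$ containing $\g$ are precisely $\gl(n^2)$, $\sll(n^2)$, and the following:
\begin{enumerate}
\item[(i)] $\sll(n^2-1)+\m+\z$,
\item[(ii)] $\so(n^2-1)+\m+\z$,
\item[(iii)] $\g+\m+\z$,
\item[(iv)] $t\,\so(n^2)\,t^{-1}+\z$ with $t\in T$,
\item[(v)] $\g+W(\lambda)+\z$ with $\lambda\in F$, $\lambda\ne-\frac2n$.
\end{enumerate}
In {\rm(i)--(iii)}, $\m\in\{0,\p,\q\}$ and $\z$ is any subspace of $T_0$. In {\rm(iv)} and {\rm(v)}, $\z=0$ or $\z=FI$.
\end{theorem}

\begin{proof}
The spaces (i)--(iii) are Lie algebras because $T_0$ is abelian and commutes with $\sll(n^2-1)$, and both normalize the abelian algebras $\p$ and $\q$. For (iv) this is clear, and for (v) it follows from \eqref{ww}, since $Q(1,\lambda,-\frac{2\lambda}{n\lambda+2})=0$. Conversely, let $\h\supseteq\g$ be a Lie subalgebra of $\gl(n^2)$, and put $\z=\h\cap T_0$.

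\smallskip
{\em Suppose first that $\h$ has no large weight.} The only dominant root is $\epsilon_1-\epsilon_n$, so by (a) the $\g$-module $\h$ is a sum of trivial modules, which lie in $T_0$, and copies of $M_n^0$. Since $\g\subseteq\h$, Lemma \ref{hom} gives
$$\h=\g+\sum_{v\in\Lambda}W_v+\z,\quad\mbox{where }\Lambda=\{v\in F^3\,|\,W_v\subseteq\h\}.$$
For $v\in\Lambda$, formula \eqref{ww} shows that $Q(v)\,e_{13}\wedge e_{24}\in\h$. The weight of $e_{13}\wedge e_{24}$ is large, so $Q(v)=0$. Now $\Lambda$ is a subspace, and a nondegenerate quadratic form on $F^3$ cannot vanish on a plane. Hence $\Lambda=Fv$ for some $v=(\alpha,\lambda,\mu)$, possibly zero, with $Q(v)=0$.

If $\alpha=0$, then $\lambda\mu=0$, so $W_v\in\{0,\p,\q\}$ and we have (iii). Otherwise we may take $\alpha=1$. Then $(2+n\lambda)(2+n\mu)=4$, which means that $\lambda\ne-\frac2n$ and $W_v=W(\lambda)$. If $\z\not\subseteq FI$, then $1\otimes1$ normalizes $\h$. But by \eqref{rules},
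$$[w_v(a),1\otimes1]=(2+n\lambda)\,a\otimes1-(2+n\mu)\,1\otimes a,$$
so the nonzero vector $(0,2+n\lambda,-2-n\mu)$ would lie in $\Lambda=F(1,\lambda,\mu)$, which is impossible. Hence $\z\subseteq FI$ and we have (v).

\smallskip
{\em Suppose now that $\h$ has a large weight.} By Proposition \ref{key}, $\h$ contains $\so(n^2-1)$ and is therefore a module over it. Over this algebra, $T_0$ is a trivial module, $\p+\q$ is a sum of two copies of the simple module $M_n^0$, and $\Sigma$ is simple (Lemma \ref{sym}) of dimension greater than $n^2-1$. No two of these three modules have a simple constituent in common, so \eqref{blocks} yields
$$\h=\so(n^2-1)+(\h\cap\Sigma)+\m+\z,\quad\mbox{where }\m=\h\cap(\p+\q),$$
and $\h\cap\Sigma$ is $0$ or $\Sigma$. If $\m\in\{0,\p,\q\}$, we have (ii) or (i). If $\m=\p+\q$, then $\h$ is $\sll(n^2)$ or $\gl(n^2)$, because $\p$, $\q$, and the commutators \eqref{pq} span $\sll(n^2)$.

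By Schur's lemma, the only other possibility is $\m=W_v$ with $v=(0,\lambda,\mu)$ and $\lambda\mu\ne0$. Take $X\in\h\cap(\Sigma+T_0)$. It is self-adjoint, preserves $M_n^0$, and satisfies $X1=\beta1$ for some $\beta\in F$. For $a\in M_n^0$ and $b=Xa-\beta a$ we get
$$[X,w_v(a)]=\lambda\,b\otimes1-\mu\,1\otimes b.$$
This operator lies in $\m=W_v$, which forces $b=0$. Thus $X=\beta I$, and so $\h\cap\Sigma=0$ and $\z\subseteq FI$. Finally, let $t\in T$ be the identity on $M_n^0$ and satisfy $t1=\gamma1$, where $\gamma^2=-\mu/\lambda$. Then $t$ commutes with $\so(n^2-1)$, and
$$t(a\wedge1)t^{-1}=\gamma^{-1}a\otimes1-\gamma\,1\otimes a=(\gamma\lambda)^{-1}w_v(a)\quad\mbox{for $a\in M_n^0$.}$$
Since $\so(n^2)=\so(n^2-1)+M_n^0\wedge1$, we have (iv).
\end{proof}

Let us recover the exact formulation given in \cite{BS}, where the line $T_0\cap\sll(n^2)$ is denoted by $V_8$. An algebra from (i)--(v) lies in $\sll(n^2)$ if and only if $\z\subseteq V_8$. So the proper subalgebras $\nl$ of $\sll(n^2)$ containing $\g$ are the eighteen algebras (i)--(iii) with $\z\in\{0,V_8\}$, and the algebras (iv) and (v) with $\z=0$. This is \cite[Proposition 2.1]{BS}. Further, a subspace of $T_0$ is either $Ft$ for some $t\in T_0$, or $T_0=V_8+FI$. Hence every proper subalgebra of $\gl(n^2)$ containing $\g$, other than $\sll(n^2)$, equals $\nl+Ft$ for such an $\nl$ and some $t\in T_0$, and for $\nl$ of type (iv) or (v) we can take $t=0$ or $t=I$. This is \cite[Theorem 2.2]{BS}.

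We remark that a fifth index was needed only to define the operator $Y$ in Proposition \ref{key}, and that it cannot be dispensed with. The adjoint module of $\sll(4)\cong\so(6)$ is $\bigwedge^2F^6$, so for $n=4$ there is a copy of $\sll(6)$ between $\g$ and $\sll(15)$. This exception is well known; see, e.g., \cite[Section 2]{GG}.

\end{document}
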